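\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{RMQ}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof of #1}.}
\newcommand{\fin}{\hfill$\square$}

\begin{document}
\title{The exact rate in the central limit theorem for stationary martingale differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, the largest possible Kolmogorov distance to the normal law for a stationary ergodic martingale difference sequence, given a moment of order $p>2$ and a rate of convergence in $L^q$, $q>1$, for the averages of the conditional variances. If that rate is $n^{-\theta}$, the exact exponent is
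$$
\min\Big\{\frac{p-2}{2p-2},\ \theta,\ \frac{q\theta}{1+2q\theta}\Big\},
$$
with a logarithmic factor on a critical line. Thus the bounds of Heyde, Brown and Haeusler, which are optimal for arrays, miss the stationary rate by a power of $n$. With four moments and summable covariances of the conditional variances, the rate is $n^{-1/3}$ instead of $n^{-1/5}$. The upper bound comes from a new Berry--Esseen inequality which holds for every square integrable martingale.
\end{abstract}

\section{Introduction and notations}

For i.i.d.\ random variables with a third moment, the theorem of Berry \cite{Berry} and Esseen \cite{Esseen} gives the rate $n^{-1/2}$ in the central limit theorem. The same rate holds for several classes of sequences which forget their past quickly (see Rio \cite{Rio96} and Jirak \cite{Jirak}). A martingale need not forget its past. Every stationary ergodic martingale difference sequence in $L^2$ satisfies the central limit theorem (Billingsley \cite{Bill}, Ibragimov \cite{Ibr}), but El Machkouri and Voln\'y \cite{EMV} showed that no rate comes with it. A rate has to be expressed through two data: the size of the increments and the fluctuations of the conditional variances.

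When the conditional variances do not fluctuate, much is known. Bolthausen \cite{Bolt} identified the rates $n^{-1/4}$ for bounded third moments and $n^{-1/2}\log n$ for bounded increments, and showed by triangular arrays that both are attained. El Machkouri and Ouchti \cite{EMO} extended the second one to martingales whose conditional third moments are dominated by their conditional variances. Further results of this kind are due to Renz \cite{Renz} and Fan \cite{Fan}.

For fluctuating conditional variances, the basic bound is that of Heyde and Brown \cite{HB}, extended by Haeusler \cite{Hae} and Joos \cite{Joos}. Rinott and Rotar' \cite{RR} gave bounds involving finer characteristics of the dependence. Dedecker, Merlev\`ede and Rio \cite{DMR09,DMR22} used minimal distances and projective conditions to reach $n^{-(p-2)/(2p-2)}$ under moments of order $p\in(2,3)$, and $n^{-1/4}\sqrt{\log n}$ for $p=3$. They also showed, for every $p>2$, that a non-stationary sequence can be as slow as $n^{-(p-2)/(2p-2)}$. Recent work concerns Wasserstein distances \cite{FKS} and high dimension \cite{SS}.

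Let $X=(X_k)$ be a square integrable martingale difference sequence with respect to a filtration $(\F_k)$. We write
$$
S_n=\sum_{k=1}^nX_k,\qquad \sigma_k^2=E(X_k^2|\F_{k-1}),\qquad
v_n^2=ES_n^2,\qquad V_n^2=\frac1{v_n^2}\sum_{k=1}^n\sigma_k^2 .
$$
The standard normal distribution function and density are $\Phi$ and $\phi$, and $g_s$ is the density of $N(0,s)$. We put
$$
d(Y)=\sup_{x\in\R}|P(Y\le x)-\Phi(x)|,\qquad \Delta_n(X)=d(S_n/v_n).
$$
The classical bound reads as follows (see \cite{Mou}, Theorem 1.2).

\medskip\noindent
\textbf{Theorem (Heyde--Brown, Haeusler, Joos)} {\em For $2<p<\infty$ and $1\le q\le\infty$,}
\begin{equation}\label{HB}
\Delta_n(X)\le C_{p,q}\bigg\{\Big(v_n^{-p}\sum_{k=1}^nE|X_k|^p\Big)^{1/(p+1)}+\|V_n^2-1\|_q^{q/(2q+1)}\bigg\}.
\end{equation}

The last term also appears in \cite{Bolt,EMO,Fan}, and Mourrat \cite{Mou} proved that it is optimal for arrays. For a stationary sequence, $V_n^2-1$ is typically of size $n^{-1/2}$. In that case (\ref{HB}) never goes beyond $n^{-1/4}$, however many moments there are, and for $q=2$ it gives $n^{-1/5}$.

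We show that this barrier disappears for stationary sequences, and we find the exact rate. The reason is that $\|V_m^2-1\|_q$ also controls the \emph{last} $m$ terms of $S_n$. These terms can change the event $\{S_n\le x\}$ only if $S_{n-m}$ is within about $\sqrt m$ of $x$, and this has probability about $\sqrt{m/n}$.

The letters $c$ and $C$ denote positive constants which may change from line to line. They are absolute unless a dependence is indicated. Exponents involving $q$ are read as limits when $q=\infty$.

\section{Main Results}

We call $X$ stationary if $X_k=X_0\circ T^k$ and $\F_k=T^{-k}\F_0$ for an invertible measure preserving map $T$. A sequence $\delta=(\delta_m)_{m\ge1}$ of nonnegative numbers is called \emph{regular} if $\delta_m$ is nonincreasing and $m\delta_m$ is nondecreasing. The second requirement reflects the subadditivity of $m\|V_m^2-1\|_q$.

Let $2<p\le\infty$, $1\le q\le\infty$, $\gamma\ge1$, and let $\delta$ be regular. The class $\M(p,\gamma;q,\delta)$ consists of the stationary ergodic martingale difference sequences with $EX_0^2=1$ such that
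\begin{equation}\label{var}
\|V_m^2-1\|_q\le\delta_m\qquad\text{for all }m\ge1
\end{equation}
and, for all $k$,
\begin{equation}\label{mom}
\|X_k\|_p\le\gamma\quad\text{if }p<\infty,\qquad
E(|X_k|^3|\F_{k-1})\le\gamma\,\sigma_k^2\quad\text{if }p=\infty .
\end{equation}
The condition for $p=\infty$ is the one introduced in \cite{EMO}. It holds for increments bounded by $\gamma$. Define
$$
\alpha_n(p)=\begin{cases}n^{-(p-2)/(2p-2)}&\text{if }p<\infty,\\ n^{-1/2}\log n&\text{if }p=\infty,\end{cases}
$$
$$
\beta_n(q,\delta)=\sum_{m=1}^n\frac1{\sqrt{mn}}\min\Big\{1,\Big(\frac nm\Big)^{1/(2q)}\delta_m\Big\},
\qquad \omega_n=\alpha_n(p)+\beta_n(q,\delta).
$$
Our main result is that $\omega_n$ is the exact rate.

\begin{Th}\label{main}
{\rm(i)} Every $X\in\M(p,\gamma;q,\delta)$ satisfies
$$
\Delta_n(X)\le C(p,\gamma)\,\omega_n\qquad\text{for all }n\ge2 .
$$
{\rm(ii)} There is a constant $\gamma_0(p)$ such that, if $\gamma\ge\gamma_0(p)$ and $q>1$,
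$$
\sup\{\Delta_n(X):X\in\M(p,\gamma;q,\delta)\}\ge c(p,q)\,\omega_n\qquad\text{for all }n\ge2 .
$$
Moreover, for every positive sequence $\varepsilon_n\to0$, the class contains a sequence $X$ with $\Delta_n(X)\ge\varepsilon_n\omega_n$ for infinitely many $n$.

Part {\rm(ii)} also holds for $q=1$ and $\delta_m=m^{-\theta}$, $0<\theta\le1$, with a constant $c(p,\theta)$.
\end{Th}

\begin{Cor}\label{power}
Let $\delta_m=m^{-\theta}$ with $0<\theta\le1$, let $1\le q\le\infty$ and $\gamma\ge\gamma_0(p)$. The supremum of $\Delta_n(X)$ over $\M(p,\gamma;q,\delta)$ is of exact order
$$
\alpha_n(p)+\begin{cases}
n^{-\theta}&\text{if }2\theta<1-1/q,\\
n^{-\theta}\log n&\text{if }2\theta=1-1/q,\\
n^{-q\theta/(1+2q\theta)}&\text{if }2\theta>1-1/q.
\end{cases}
$$
\end{Cor}

\begin{RMQ}{\em
For this class, (\ref{HB}) gives $n^{-(p-2)/(2p+2)}+n^{-q\theta/(1+2q)}$. The first exponent is improved for all finite $p$, and the second for all $\theta<1$. In the first regime of Corollary \ref{power}, the rate in the ergodic theorem for $\sigma_k^2$ passes to the central limit theorem without loss.}
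\end{RMQ}

\begin{RMQ}{\em
The choice $\delta=0$ is allowed. So the rates attained by the arrays of \cite{Bolt} and \cite{DMR22} are also attained by stationary ergodic sequences with constant conditional variance. Exactness refers to the class: a particular sequence may converge faster.}
\end{RMQ}

\noindent\textbf{Examples}. (a) Suppose that $X_0\in L^4$ and $\sum_k|\mathrm{Cov}(\sigma_0^2,\sigma_k^2)|<\infty$. Then $p=4$, $q=2$, $\theta=1/2$, and $\Delta_n(X)=O(n^{-1/3})$. For arrays, Mourrat \cite{Mou} showed that a variance of order $1/n$ for $V_n^2$ cannot give more than $n^{-1/5}$.

(b) Let $X_0\in L^p$, $2<p<\infty$. Suppose that $\sigma_k^2-1$ is the sum of a stationary martingale difference and a coboundary $(h-h\circ T)\circ T^k$, with the martingale difference and $h$ in $L^{p/2}$. By Burkholder's inequality we may take $q=p/2$ and $\theta=\min\{1-2/p,1/2\}$. Hence
$$
\Delta_n(X)=O\big(n^{-(p-2)/(2p-2)}\big)\ \text{ if }p\le4,\qquad
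\Delta_n(X)=O\big(n^{-p/(2p+4)}\big)\ \text{ if }p\ge4 .
$$
For $p=3$ this is $n^{-1/4}$, with no logarithm. The exponent exceeds $1/4$ for every $p>3$, and tends to $1/2$ as $p\to\infty$.

\medskip
The upper bound is a consequence of an inequality which needs neither stationarity nor more than two moments. For a random variable $D\ge0$ with decreasing rearrangement $Q_D$, and for $0<u\le1$, put
$$
[D]_u=\int_0^uQ_D(t)\,dt=\inf_{t\ge0}\{tu+E(D-t)_+\}.
$$
Let $\psi(x)=x^2\wedge|x|^3$.

\begin{Th}\label{general}
Let $(X_1,\dots,X_n)$ be a square integrable martingale difference sequence, let $(R_k)_{0\le k\le n}$ be adapted with $R_0=0$, and let $0=\tau_0\le\tau_1\le\tau_2\le\dots$ be stopping times bounded by $n$. Put
$$
U_j=4^j\sum_{\tau_j<k\le n}\sigma_k^2,\qquad
L_j=\sum_{\tau_j<k\le n}E\big(\psi(2^jX_k)\,|\,\F_{k-1}\big),
$$
$$
D_j=1\wedge\big(|U_j-1|+L_j+2^j|R_n-R_{\tau_j}|\big).
$$
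Then, with an absolute constant $C$,
$$
d(S_n+R_n)\le C\sum_{j\ge0}[D_j]_{2^{-j}} .
$$
\end{Th}

The variable $D_j$ measures how far the part of the sum after time $\tau_j$ is from being $N(0,4^{-j})$. It enters linearly, and only through an event of probability $2^{-j}$. The classical bounds follow from one choice of stopping times.

\begin{Cor}\label{classical}
Theorem \ref{general} implies (\ref{HB}). If $E(|X_k|^3|\F_{k-1})\le\gamma\sigma_k^2$ for all $k$, it also gives, for $1\le q\le\infty$,
$$
\Delta_n(X)\le C\Big\{\frac\gamma{v_n}\log\Big(2+\frac{v_n}\gamma\Big)+\|V_n^2-1\|_q^{q/(2q+1)}\Big\}.
$$
\end{Cor}

The terms $L_j$ are estimated by the next lemma.

\begin{Lem}\label{jumps}
In the setting of Theorem \ref{general}, let $2<p<\infty$, $s=\min\{1,1/(p-2)\}$ and
$$
e_j=\Big(2^{j(p+1)}\sum_{k=1}^nE\big(|X_k|^p\ind{k>\tau_j}\big)\Big)^s .
$$
Then
$$
\big[1\wedge(|U_j-1|+L_j)\big]_{2^{-j}}\le\big[1\wedge|U_j-1|\big]_{2^{-j}}+3\cdot2^{-j}(1\wedge e_j).
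$$
If $E(|X_k|^3|\F_{k-1})\le\varepsilon\sigma_k^2$ for all $k$, the same inequality holds with $e_j=2^j\varepsilon$.
\end{Lem}

For the lower bound we use finite pieces which can be assembled into a stationary sequence. The arrays in \cite{Bolt,Mou,DMR22} steer one partial sum when it comes close to a threshold, and we borrow this idea. The new difficulty is that a stationary sequence has no distinguished origin, so all the overlapping sums $S_{j+n}-S_j$ must be steered together.

Call \emph{$n$-block} a martingale difference sequence $(X_1,\dots,X_{3n})$, with a filtration $(\G_k)$ such that $\G_0$ is trivial, which has the following properties.
\begin{itemize}
\item[(B1)] Each of the vectors $(X_1,\dots,X_n)$ and $(X_{2n+1},\dots,X_{3n})$ has a symmetric law.
\item[(B2)] Condition (\ref{mom}) holds with $\gamma=\gamma_0(p)$.
\item[(B3)] $\sum_{k=1}^{3n}\sigma_k^2=3n$, and $\|\sum_{k=j+1}^{j+h}(\sigma_k^2-1)\|_q\le h\delta_h/2$ for $0\le j<j+h\le3n$.
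\end{itemize}
We say that the block has \emph{bias at least $b$} if
\begin{equation}\label{bias}
\frac1{3n}\sum_{j=0}^{2n}Ef(S_{j+n}-S_j)\ge b
\end{equation}
for some odd nondecreasing function $f$ with $|f|\le1$. In the next two lemmas, $\gamma_0(p)$ is a sufficiently large constant.

\begin{Lem}\label{clock}
Let $q>1$ and $n\ge8$. There is an $n$-block with bias at least $c(q)\beta_n(q,\delta)$. The same holds for $q=1$ and $\delta_m=m^{-\theta}$, with a constant $c(\theta)$.
\end{Lem}

\begin{Lem}\label{skew}
For $n\ge n_0(p)$ there is an $n$-block with $\sigma_k^2=1$ for all $k$ and bias at least $c\,\alpha_n(p)$.
\end{Lem}

The proof of Lemma \ref{skew} uses a local estimate.

\begin{Lem}\label{local}
There is an absolute constant $M_0$ with the following property. Let $X$ be a martingale difference sequence with $\sigma_k^2=1$ and $|X_k|\le a$, where $a\ge2$. Then
\begin{align}
Eg_s(S_N-y)&\le(N+s)^{-1/2}&&\text{if }s\ge(M_0a)^2,\ N\ge0,\ y\in\R,\label{locup}\\
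P(|S_N-y|\le\ell/2)&\ge c\,\ell/\sqrt N&&\text{if }M_0a\le\ell\le\sqrt N,\ |y|\le\sqrt N.\label{loclow}
\end{align}
\end{Lem}

Finally we turn to stationary processes which are approximated by a martingale. The error of approximation costs no more than a fluctuation of the conditional variances of the same relative size.

\begin{Th}\label{approx}
Let $X\in\M(p,\gamma;q,\delta)$, let $f$ be $\F_0$-measurable, and put $Y_m=\sum_{k=1}^mf\circ T^k$. Suppose that $\|Y_m-S_m\|_{q'}\le\sqrt m\,\delta'_m$ for all $m$, where $1\le q'\le\infty$ and $\delta'$ is regular. Then, for $n\ge2$,
$$
d(Y_n/\sqrt n)\le C(p,\gamma)\big\{\alpha_n(p)+\beta_n(q,\delta)+\beta_n(q',\delta')\big\}.
$$
\end{Th}

\begin{RMQ}{\em
If $f-X_0=h-h\circ T$ with $h\in L^{q'}$ and $q'<\infty$, the last term is $O(n^{-q'/(2q'+2)})$, as in \cite{EMO}. If $\delta'_m=m^{-\theta}$ with $\theta<1/2$, Markov's inequality at time $n$ gives only the exponent $\theta q'/(q'+1)$. Theorem \ref{approx} gives the larger exponent $\min\{\theta,q'\theta/(1+2q'\theta)\}$.}
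\end{RMQ}

\section{Proofs}

The functional $[\,\cdot\,]_u$ is monotone and subadditive. We shall use the three inequalities
\begin{equation}\label{Q1}
[1\wedge D]_u\le u\min\{1,u^{-1/q}\|D\|_q\},
\end{equation}
\begin{equation}\label{Q2}
a\min\{u,P(D\ge a)\}\le[D]_u\qquad(a>0),
\end{equation}
\begin{equation}\label{Q3}
E(DW)\le(1\vee u^{-1}EW)\,[D]_u\qquad(0\le W\le1).
\end{equation}
The first is H\"older's inequality. The second holds because $Q_D\ge a$ on $(0,P(D\ge a))$. The third follows from $DW\le tW+(D-t)_+$. It is a form of the Hardy--Littlewood inequality, whose use for dependent variables is familiar from Rio \cite{Rio93}. We also note that
\begin{equation}\label{geo}
\sum_{j\ge0}2^{-j}\min\{1,(2^j\varepsilon)^a\}\le
\begin{cases}C_a\,\varepsilon&\text{if }a>1,\\ C\varepsilon\log(2+1/\varepsilon)&\text{if }a=1.\end{cases}
\end{equation}
For fixed $n$ and $1\le m\le n$, put
$$
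\pi_m=\sqrt{m/n},\qquad a_m=\min\{1,\pi_m^{-1/q}\delta_m\},\qquad b(m)=\pi_ma_m .
$$
Then $\beta_n(q,\delta)=\sum_{m\le n}b(m)/m$. Since $\delta$ is regular,
\begin{equation}\label{doubling}
c\,b(m)\le b(m')\le C\,b(m)\qquad\text{if }m\le m'\le8m .
\end{equation}

\pf{Theorem \ref{main}} (i) Apply Theorem \ref{general} to $X/\sqrt n$, with $R=0$, $m_j=\lfloor n4^{-j}\rfloor$ and $\tau_j=n-m_j$. If $p<\infty$, the numbers of Lemma \ref{jumps} satisfy
$$
e_j\le\big(2^{j(p+1)}\,n4^{-j}\,n^{-p/2}\gamma^p\big)^s=\gamma^{ps}\big(2^j\alpha_n(p)\big)^{s(p-1)},
$$
and $s(p-1)>1$. If $p=\infty$, we take $e_j=2^j\gamma/\sqrt n$. In both cases (\ref{geo}) gives $\sum_j2^{-j}(1\wedge e_j)\le C(p,\gamma)\alpha_n(p)$. Next,
$$
|U_j-1|\le|V_{m_j}^2-1|\circ T^{n-m_j}+4^j/n,
$$
where the first term is omitted if $m_j=0$. By (\ref{geo}), the terms $4^j/n$ contribute at most $C/\sqrt n$ to $\sum_j[1\wedge|U_j-1|]_{2^{-j}}$. By (\ref{var}) and (\ref{Q1}), the other terms contribute at most
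\begin{equation}\label{sumb}
\sum_{j:\,m_j\ge1}2^{-j}\min\{1,2^{j/q}\delta_{m_j}\}\le\sqrt2\sum_{j:\,m_j\ge1}b(m_j)\le C\beta_n(q,\delta).
\end{equation}
The last step uses (\ref{doubling}) on the disjoint intervals $(m_j/4,m_j]$. This proves (i).

(ii) By Lemmas \ref{clock} and \ref{skew}, there is $c_0>0$ such that, for every $n\ge n_0(p)\vee8$, some $n$-block has bias at least $c_0\omega_n$. Take a finite or infinite family of such integers $n_i$. Choose for each one such a block, called of type $i$, and let $f_i$ be its function in (\ref{bias}). Take also weights $w_i>0$ with $\sum_iw_i=1$, and signs $\eta_i=\pm1$.

Lay independent blocks end to end. Each is of type $i$ with probability proportional to $w_i/n_i$, and each block of type $i$ is multiplied by $\eta_i$. The mean length of a block is finite, so the resulting sequence has a stationary version $X$. This version is a Kakutani tower over a Bernoulli shift, hence ergodic. Call \emph{layout} the types and endpoints of all the blocks. Given the layout, the blocks are independent and have their prescribed laws. For $0\le j<3n_i$, time $1$ is site number $j+1$ of a block of type $i$ with probability $w_i/(3n_i)$.

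Let $\F_k$ be generated by the layout and by the filtrations of the blocks up to time $k$. Then $X$ is a stationary martingale difference sequence. It satisfies (\ref{mom}) by (B2), and $EX_0^2=1$ by (B3). Complete blocks contribute nothing to $\sum_{k=1}^m(\sigma_k^2-1)$, and at most two blocks are incomplete. Conditioning on the layout, and using (B3) and the monotonicity of $h\delta_h$, we get (\ref{var}). So $X\in\M(p,\gamma;q,\delta)$.

Fix $i$. Suppose that the layout does not place $\{1,\dots,n_i\}$ inside a block of type $i$. Then this interval can meet a block of type $i$ only within its first third or its last third. By (B1), the conditional law of $S_{n_i}$ does not depend on $\eta_i$. On the remaining layouts we use (\ref{bias}). Therefore
$$
Ef_i(S_{n_i})=\eta_iw_ib_i+z_i,
$$
where $b_i\ge c_0\omega_{n_i}$ and $z_i$ does not depend on $\eta_i$. Since $f_i$ is odd and has total variation at most $2$, we have $|Ef_i(S_{n_i})|\le2\Delta_{n_i}(X)$. So, whatever the other signs are, at least one value of $\eta_i$ gives
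\begin{equation}\label{oneblock}
\Delta_{n_i}(X)\ge c_0w_i\,\omega_{n_i}/2 .
\end{equation}
With a single type, this is the first assertion for $n\ge n_0(p)\vee8$. For smaller $n$ use independent signs, for which $\Delta_n\ge2^{-n-1}$, and note that $\omega_n\le3$.

For the second assertion, choose $n_1<n_2<\dots$ with $\sum_l\varepsilon_{n_l}\le c_0/2$, and put $w_i=\varepsilon_{n_i}/\sum_l\varepsilon_{n_l}$. Then (\ref{oneblock}) implies $\Delta_{n_i}(X)\ge\varepsilon_{n_i}\omega_{n_i}$. If the $\eta_i$ are chosen by independent fair tosses, (\ref{oneblock}) has probability at least $1/2$ for each $i$. By Fatou's lemma, some choice of signs satisfies it for infinitely many $i$.\fin

\pf{Theorem \ref{general}} As in Bolthausen \cite{Bolt}, we use Lindeberg's replacement with Gaussian smoothing, and we bound the probability of being near the threshold by the distance that is being estimated. Here this is done one scale at a time, and the variance of the smoothing is reset after each scale.

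\emph{Step 1: a bound for one increment.} Put $H(y,t)=\Phi(y/\sqrt t)$ and $w(y)=1/(1+y^2)$. Let $\xi$ be centered with variance $\sigma^2$, and let $1/8\le t\le t+\sigma^2\le1$. We claim that
\begin{equation}\label{onestep}
|EH(y-\xi,t)-H(y,t+\sigma^2)|\le Cw(y)\,E\psi(\xi).
\end{equation}
The first three derivatives of $H(\cdot,t)$ are bounded by $Cw$. Hence
$$
\big|H(y-u,t)-H(y,t)+u\,\partial_yH(y,t)-\tfrac12u^2\partial_y^2H(y,t)\big|\le Cw(y)\psi(u).
$$
Indeed, for $|u|\le1$ this is Taylor's formula. For $|u|>1$ we bound the terms separately. The difference $|H(y-u,t)-H(y,t)|$ is at most $C|u|w(y)$ if $|u|\le|y|/2$, and at most $1\le5u^2w(y)$ otherwise.

Apply this expansion to $\xi$ and to $\sigma Z$, where $Z$ is standard normal. We have $EH(y-\sigma Z,t)=H(y,t+\sigma^2)$ and $E\psi(\sigma Z)\le2\sigma^3$. The number $e=E\psi(\xi)$ is at most $1$, and splitting at $|\xi|=1$ gives $\sigma^2\le e^{2/3}+e$. So $\sigma^3\le3e$, and (\ref{onestep}) follows.

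\emph{Step 2: the last scale.} Put $K_j=[D_j]_{2^{-j}}$, and let $K$ be a positive number with $K\ge\sum_jK_j$. We show that $d(S_n+R_n)\le CK$. We may assume $K<1/20$. Choose $J\ge0$ with $2^{-J-1}\le20K<2^{-J}$. By (\ref{Q2}),
\begin{equation}\label{bad}
P(D_j\ge1/20)\le20K_j\qquad\text{for }j\le J .
\end{equation}
Put $Y_k=S_k+R_k$ and, for $x\in\R$,
$$
z_j=2^j(x-Y_{\tau_j}),\qquad F_j(x)=E\Phi(z_j),\qquad d_j=\sup_x|F_j(x)-\Phi(x)| .
$$
Then $d_0=0$. The function $F_j$ is the distribution function of $Y_{\tau_j}+2^{-j}Z$, with $Z$ independent of $\F_n$. So, for every real $a$,
$$
P(|Y_{\tau_j}-a|\le2^{-j})\,P(|Z|\le1)\le2d_j+2^{1-j}.
$$
Summing over intervals of length $2^{-j}$, we obtain
\begin{equation}\label{conc}
Ew(z_j)\le C(2^{-j}+d_j).
\end{equation}

\emph{Step 3: from one scale to the next.} Fix $j<J$ and $x$. Put $\xi_k=2^jX_k$ on the event
$$
\Big\{\tau_j<k\le\tau_{j+1},\ \ 4^j\sum_{\tau_j<i\le k}\sigma_i^2\le7/8\Big\}\in\F_{k-1},
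$$
and $\xi_k=0$ elsewhere. Let
$$
M_k=\sum_{i\le k}\xi_i,\qquad B_k=\sum_{i\le k}E(\xi_i^2|\F_{i-1})\le7/8,\qquad
W=\max_{0\le k\le n}w(z_j-M_k).
$$
The $k$th increment of $H(z_j-M_k,1-B_k)$ vanishes outside $\{\tau_j<k\}$. On that event $z_j$ is $\F_{k-1}$-measurable, so (\ref{onestep}) applies conditionally on $\F_{k-1}$. Moreover $\sum_kE(\psi(\xi_k)|\F_{k-1})\le B_n\wedge L_j\le D_j$. Hence
\begin{equation}\label{lind}
|EH(z_j-M_n,1-B_n)-F_j(x)|\le CE(D_jW).
\end{equation}

Consider the event $\{D_j\vee D_{j+1}<1/20\}$. On it, the quantity
$$
4^j\sum_{\tau_j<k\le\tau_{j+1}}\sigma_k^2=U_j-U_{j+1}/4
$$
differs from $3/4$ by at most $D_j+D_{j+1}/4<1/16$. So no increment has been discarded, $|1-B_n-1/4|\le D_j+D_{j+1}$, and
$$
\Phi(z_{j+1})=H(z_j-M_n-\rho,1/4),\qquad
\rho=2^j(R_{\tau_{j+1}}-R_{\tau_j}),\qquad|\rho|\le D_j+D_{j+1}.
$$
Both partial derivatives of $H$ are bounded by $Cw(y)$ for $1/8\le t\le1$. Thus, on this event,
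$$
|\Phi(z_{j+1})-H(z_j-M_n,1-B_n)|\le C(D_j+D_{j+1})W .
$$
Together with (\ref{bad}) and (\ref{lind}), this gives
$$
|F_{j+1}(x)-F_j(x)|\le CE\big((D_j+D_{j+1})W\big)+20(K_j+K_{j+1}).
$$

Since $E(M_n^2|\F_{\tau_j})\le1$, Doob's inequality yields
$$
E(W|\F_{\tau_j})\le w(z_j/2)+P\big(\max_k|M_k|\ge|z_j|/2\,\big|\,\F_{\tau_j}\big)\le Cw(z_j).
$$
By (\ref{conc}) and (\ref{Q3}) we conclude that
$$
d_{j+1}\le d_j+C(1+2^jd_j)(K_j+K_{j+1}).
$$
Consequently
$$
d_{j+1}+2^{-J}\le(d_j+2^{-J})\big(1+C2^J(K_j+K_{j+1})\big).
$$
As $2^JK<1/20$, the product of these factors over $j<J$ is bounded. So $d_J\le C2^{-J}\le CK$.

\emph{Step 4: removal of the smoothing.} Let $M$ be the sum of the $2^JX_k$ over those $k>\tau_J$ for which $4^J\sum_{\tau_J<i\le k}\sigma_i^2\le2$. Then $E(M^2|\F_{\tau_J})\le2$. On $\{D_J<1/20\}$ we have $2^J|Y_n-Y_{\tau_J}|\le|M|+1$, and therefore
$$
|\ind{Y_n\le x}-\ind{z_J\ge0}|\le\ind{|M|+1\ge|z_J|}.
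$$
By Chebyshev's inequality, the right side has conditional expectation at most $Cw(z_J)$ given $\F_{\tau_J}$. Also $|\Phi(z)-\ind{z\ge0}|\le Cw(z)$. Using (\ref{bad}) and (\ref{conc}), we get
$$
|P(Y_n\le x)-F_J(x)|\le20K_J+C(2^{-J}+d_J)\le CK .
$$
With the bound on $d_J$, this gives $d(Y_n)\le CK$.\fin

\pf{Lemma \ref{jumps}} For $y>0$ we have $\psi(x)\le yx^2+y^{1-1/s}|x|^p$. For $p\le3$ this follows from $\psi(x)\le|x|^p$. For $p>3$ it follows by separating the cases $|x|\le y$ and $|x|>y$. Put $\Lambda=2^{jp}\sum_{k>\tau_j}E(|X_k|^p|\F_{k-1})$. Considering the cases $U_j>2$ and $U_j\le2$, we find
$$
1\wedge(|U_j-1|+L_j)\le1\wedge|U_j-1|+1\wedge(2y+y^{1-1/s}\Lambda).
$$
Since $[\Lambda]_{2^{-j}}\le E\Lambda=2^{-j}e_j^{1/s}$, the choice $y=e_j$ gives the result if $0<e_j<1$. The cases $e_j=0$ and $e_j\ge1$ are trivial. Under the last assumption of the lemma, $L_j\le2^j\varepsilon U_j$, and the same two cases for $U_j$ give the result.\fin

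\pf{Lemma \ref{clock}} We observe a Brownian motion along a clock which runs briefly ahead whenever the sum of the last $n$ increments is slightly negative. We may assume $\delta\ne0$, since otherwise independent signs will do.

\emph{Step 1: choice of the scales.} Let $\Q$ be the set of powers of $4$ in $[4,n/2]$. By (\ref{doubling}), $\beta_n(q,\delta)\le C\sum_{m\in\Q}b(m)$. Put $\zeta_m=a_m\pi_m^{1/q}$, so that $\zeta_m\le\delta_m$. We construct $\PP\subset\Q$ such that, for all $h\ge1$,
\begin{equation}\label{scales}
\beta_n(q,\delta)\le C_1\sum_{m\in\PP}b(m),\quad\ \sum_{m\in\PP}a_m\le C_1,\quad\
\sum_{m\in\PP}\zeta_m(m\wedge h)\le C_1h\delta_h ,
\end{equation}
where $C_1$ depends only on $q$, or on $\theta$ when $q=1$.

If $q=1$ and $\delta_m=m^{-\theta}$, then $b(m)=\pi_m\wedge m^{-\theta}$. In this case let $\PP$ consist of one point at which $b$ is maximal on $\Q$.

If $q>1$, we use the standard device of a slowly varying envelope. Put $\kappa=(1-1/q)/4$ and $\chi(m,m')=\max\{m/m',m'/m\}^\kappa$. Let $\PP$ be the set of $m\in\Q$ such that $b(m')\le\chi(m,m')b(m)$ for all $m'\in\Q$. Given $m'\in\Q$, let $m$ maximize $b(m)/\chi(m,m')$ over $\Q$. Then $b(m')\le b(m)/\chi(m,m')$, and $m\in\PP$ because $\log\chi$ is a metric. Summing over $m'$ gives the first inequality in (\ref{scales}). For $m<m'$ in $\PP$, the identity $\zeta_m=b(m)(n/m)^{2\kappa}$ and the bound $\kappa\le1/4$ give
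$$
\frac{a_{m'}}{a_m}\le\Big(\frac m{m'}\Big)^{1/4},\qquad
\frac{\zeta_{m'}}{\zeta_m}\le\Big(\frac m{m'}\Big)^{\kappa},\qquad
\frac{m\zeta_m}{m'\zeta_{m'}}\le\Big(\frac m{m'}\Big)^{1/4}.
$$
The second inequality in (\ref{scales}) follows. In the third, the sum over $m\ge h$ is comparable to its first term and the sum over $m<h$ to its last term. Both terms are at most $h\delta_h$, by regularity.

\emph{Step 2: the block.} For $m\in\PP$, consider the intervals $I=[k_I,k_I+m]$ contained in $[n,2n]$ for which $k_I-n$ is a multiple of $m$. Any two intervals obtained in this way are nested or have disjoint interiors. Let $\lambda_I(k)$ be the distance from $k$ to $\R\setminus I$. Let $B$ be a standard Brownian motion, and let $0<\eta\le1/(2C_1)$. For $0\le k\le3n$ define
$$
t_k=k+A_k,\qquad A_k=\eta\sum_Ia_{|I|}\,\lambda_I(k)\,\ind{E_I},\qquad E_I=\{B(t_{k_I})\in\Gamma_I\},
$$
where, with $m=|I|$,
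$$
\Gamma_I=\{y:\ \sqrt m\le B(j)-y\le7\sqrt m\ \text{ for all integers }j\in I-n\}.
$$
This is a recursive definition, because $\lambda_I(k)>0$ forces $k_I<k$. We have $|A_k-A_{k-1}|\le1/2$, and $A_k=0$ for $k\le n$ and for $k\ge2n$. By induction, $t_k$ is a stopping time which is determined by the path of $B$ up to time $t_{k-1}$. Let $\G_k$ be the past of $B$ at time $t_k$, and put $S_k=B(t_k)$. Given $\G_{k-1}$, the increment $X_k$ is centered normal with variance
$$
\sigma_k^2=1+A_k-A_{k-1}\in[1/2,3/2].
$$
So (B1), (B2) and the first part of (B3) hold.

Fix an integer $k\in[n,2n]$. Let $I_1\supset\dots\supset I_s$ be the intervals which contain $k$ in their interior, with lengths $m_i$ and left endpoints $k_i$. Put
$$
h_i=\eta a_{m_i}\lambda_{I_i}(k),\qquad u_i=k+\sum_{l\le i}h_l\ind{E_{I_l}},\qquad\rho_i=u_{i-1}-t_{k_i}.
$$
Then $u_0=k$, $u_s=t_k$, and both $u_{i-1}$ and $u_i$ are $\G_{k_i}$-measurable. Only $I_1,\dots,I_{i-1}$ can contribute to $A_{k_i}$. Since each $\lambda_I$ is $1$-Lipschitz and $\eta\sum_{m\in\PP}a_m\le1/2$,
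\begin{equation}\label{rho}
\tfrac12(k-k_i)\le\rho_i\le\rho_i+h_i\le\tfrac32(k-k_i),\qquad h_i\le2\eta a_{m_i}\rho_i .
\end{equation}
If $h\ge0$ is $\G_{k_i}$-measurable, then, given $\G_{k_i}$, the variable $B(u_{i-1}+h)$ is normal with mean $B(t_{k_i})$ and variance $\rho_i+h$.

\emph{Step 3: the probability of $E_I$.} We show that, with absolute constants,
\begin{equation}\label{PE}
c\,\pi_m\le P(E_I)\le C\pi_m\qquad\text{if }|I|=m .
\end{equation}
Use the preceding notation with $k=k_I$, and put $H_i=\sum_{l>i}h_l$. These numbers are not random. The set $\Gamma_I$ is $\G_n$-measurable, and $g_r\le\sqrt{r'/r}\,g_{r'}$ for $r\le r'$. Conditioning on $\G_{k_i}$ and using (\ref{rho}), we obtain
\begin{align*}
P(B(u_{i-1})\in\Gamma_I)&\le e^{\eta a_{m_i}}P(B(u_i)\in\Gamma_I),\\
P(B(u_i+H_i)\in\Gamma_I)&\le e^{\eta a_{m_i}}P(B(u_{i-1}+H_{i-1})\in\Gamma_I).
\end{align*}
Iteration gives
$$
e^{-1/2}P(B(k_I)\in\Gamma_I)\le P(E_I)\le e^{1/2}P(B(k_I+H_0)\in\Gamma_I).
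$$
The right side is at most $C\pi_m$, because $B(k_I+H_0)-B(k_I-n)$ is normal with variance at least $n$. For the left side put $j_1=k_I+m-n$. The event $\{B(k_I)\in\Gamma_I\}$ contains the intersection of the independent events
$$
\Big\{\max_{j\in I-n}|B(j)-B(j_1)|\le2\sqrt m\Big\}\quad\text{and}\quad
\{3\sqrt m\le B(j_1)-B(k_I)\le5\sqrt m\}.
$$
The first has probability at least $3/4$. The second has probability at least $c\pi_m$, since $k_I-j_1=n-m\in[n/2,n]$. This proves (\ref{PE}).

At each scale $m$, at most two intervals contribute to $A_{j+h}-A_j$. So (\ref{PE}) and (\ref{scales}) give
$$
\|A_{j+h}-A_j\|_q\le C\eta\sum_{m\in\PP}\zeta_m(m\wedge h)\le CC_1\eta\,h\delta_h .
$$
We now fix $\eta$, depending only on $C_1$, so small that (B3) holds.

\emph{Step 4: the bias.} Take $f=\sgn$. For $n<j\le2n$, the variable $S_{j+n}-S_j=B(j+n)-B(t_j)$ is centered normal given $\G_j$, so it contributes $0$ to (\ref{bias}).

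For $0\le j\le n$, use the notation of Step 2 with $k=j+n$, and put $y_i=B(j)-B(t_{k_i})$. Since $E\sgn(B(k)-B(j))=0$,
\begin{align*}
E\sgn(S_k-S_j)&=\sum_{i=1}^sE\big\{\sgn(B(u_i)-B(j))-\sgn(B(u_{i-1})-B(j))\big\}\\
&=2\sum_{i=1}^sE\Big\{\ind{E_{I_i}}\Big(\Phi\Big(\frac{y_i}{\sqrt{\rho_i}}\Big)-\Phi\Big(\frac{y_i}{\sqrt{\rho_i+h_i}}\Big)\Big)\Big\}.
\end{align*}
On $E_{I_i}$ we have $\sqrt{m_i}\le y_i\le7\sqrt{m_i}$, so every term is nonnegative. If $\lambda_{I_i}(k)\ge m_i/4$, then $\rho_i$ and $\rho_i+h_i$ lie in $[m_i/8,3m_i/2]$. The $i$th term is then at least
$$
c\,P(E_{I_i})\,h_i/m_i\ge c\,\eta\,b(m_i).
$$
For each $m\in\PP$, at least $n/4$ integers $k$ satisfy $\lambda_I(k)\ge m/4$ for some $I$ of length $m$. Summing over $k$, we find that the bias is at least $c\eta\sum_{m\in\PP}b(m)$. The first inequality in (\ref{scales}) finishes the proof.\fin

\pf{Lemma \ref{skew}} Here the conditional variance stays equal to $1$, and we steer the conditional third moment. Let $K\ge1$ and $M\ge M_0$ be absolute constants, to be chosen in this order.

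If $p<\infty$, put $a=n^{1/(2p-2)}$, $\ell_0=Ma$ and $\LL=\{\ell_0\}$. If $p=\infty$, put $a=2$, $\ell_0=Ma$, and let $\LL$ be the set of numbers $2^i\ell_0\le n^{1/4}$ with $i\ge0$ an integer. For $n\ge n_0(p)$ we have
\begin{equation}\label{param}
a\ge2,\qquad(K+5)\max\LL\le\sqrt{n/2},\qquad a|\LL|/\sqrt n\ge c\,\alpha_n(p).
\end{equation}
For $n<k\le3n/2$, $0\le r<n$ and $\ell\in\LL$, put $z_{k,r}=S_{k-1}-S_{k-n+r}$ and
$$
E_{k,\ell}=\big\{|z_{k,r}-5\ell-r/\ell|\le\ell\ \text{ for all }0\le r\le K\ell^2\big\}.
$$
For fixed $k$ these events are disjoint, as is seen at $r=0$. We define the block recursively, with its natural filtration. If $n<k\le3n/2$ and one of the $E_{k,\ell}$ occurs, then $X_k$ takes the values $a$ and $-1/a$ with conditional probabilities $1/(1+a^2)$ and $a^2/(1+a^2)$. In all other cases $X_k$ is a fair sign given the past.

Then $E(X_k|\G_{k-1})=0$, $\sigma_k^2=1$ and $|X_k|\le a$, and (B1) and (B3) hold. The variable $\kappa_k=E(X_k^3|\G_{k-1})$ equals $a-1/a\ge3a/4$ on $\bigcup_\ell E_{k,\ell}$, and is zero otherwise.

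\emph{Step 1: the effect of one increment on all the sums.} Put $s_r=r+\ell_0^2$ and
$$
f_r(y)=2\Phi(y/\sqrt{s_r})-1,\qquad
G_k=\sum_{r=0}^{n-1}f_r'''(z_{k,r})=2\sum_{r=0}^{n-1}s_r^{-3/2}\phi''(z_{k,r}/\sqrt{s_r}).
$$
Suppose that $E_{k,\ell}$ occurs. For $r\le K\ell^2$ we have $z_{k,r}\ge4\ell+r/\ell\ge2\sqrt{s_r}$, so these terms of $G_k$ are positive. For $\ell^2/2\le r\le\ell^2$ we have in addition $z_{k,r}/\sqrt{s_r}\le10$ and $s_r\le2\ell^2$, so these terms add up to at least $c/\ell$. The terms with $r>K\ell^2$ add up to at most $C/(\ell\sqrt K)$ in absolute value. We fix $K$ so large that
\begin{equation}\label{G}
G_k\ge c/\ell\qquad\text{on }E_{k,\ell}.
\end{equation}

\emph{Step 2: the probability of $E_{k,\ell}$.} We show that, for $M$ large enough and with constants which do not depend on $M$,
\begin{equation}\label{PE2}
c\,\ell/\sqrt n\le P(E_{k,\ell})\le C\ell/\sqrt n .
\end{equation}
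The upper bound follows from (\ref{locup}), applied to $z_{k,0}$ with $s=\ell^2$ and $y=5\ell$. For the lower bound put $\rho=\lfloor K\ell^2\rfloor$, so that $\rho\le n/40$ by (\ref{param}). The event $E_{k,\ell}$ contains the intersection of
$$
E'=\Big\{\max_{0\le r\le\rho}\big|S_{k-n+\rho}-S_{k-n+r}+(\rho-r)/\ell\big|\le\ell/2\Big\}
$$
and $E''=\{|z_{k,\rho}-5\ell-\rho/\ell|\le\ell/2\}$.

The event $E'$ involves only increments with index at most $n$, which are independent signs. By Donsker's theorem, the lower limit of $P(E')$ as $\ell\to\infty$ is at least $P(\max_{t\le K}|B(t)+t|<1/2)>0$, where $B$ is a Brownian motion. Thus $P(E')\ge c$ if $M$ is large. Under $P(\cdot\,|E')$, the increments after time $k-n+\rho$ satisfy the assumptions of Lemma \ref{local}, and $z_{k,\rho}$ is the sum of $n-1-\rho\ge n/2$ of them. By (\ref{param}) and (\ref{loclow}), $P(E''|E')\ge c\ell/\sqrt n$. This proves (\ref{PE2}).

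If $p<\infty$, it follows that $E|X_k|^p\le1+a^{p-2}\,CMa/\sqrt n=1+CM$. If $p=\infty$, then $|X_k|\le2$. So (B2) holds.

\emph{Step 3: the bias.} Take $f=f_0$. Since $f_n(0)=0$,
$$
Ef(S_{j+n}-S_j)=\sum_{k=j+1}^{j+n}E\{f_r(z+X_k)-f_{r+1}(z)\},
$$
where $r=j+n-k$ and $z=S_{k-1}-S_j$. We have $\partial_rf_r=f_r''/2$, $f_r'=2g_{s_r}$, $E(X_k^4|\G_{k-1})\le a^2$ and $|X_k|\le\sqrt{s_r}$. Taylor's formula therefore gives
$$
\big|E\{f_r(z+X_k)|\G_{k-1}\}-f_{r+1}(z)-\tfrac16\kappa_kf_r'''(z)\big|\le Ca^2s_r^{-3/2}g_{2s_r}(z).
$$
By (\ref{locup}), $Eg_{2s_r}(z)\le(n-1-r+2s_r)^{-1/2}\le n^{-1/2}$. So for each $j$ the errors add up to at most $Ca^2/(\ell_0\sqrt n)=Ca/(M\sqrt n)$.

Now sum over $0\le j\le2n$. An index $k\in(n,3n/2]$ occurs once with each $r\in\{0,\dots,n-1\}$, and then $z=z_{k,r}$. By (\ref{G}) and (\ref{PE2}),
$$
\sum_{j=0}^{2n}Ef(S_{j+n}-S_j)\ge\frac16\sum_{n<k\le3n/2}E(\kappa_kG_k)-\frac{Ca\sqrt n}M
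\ge a\sqrt n\Big(c|\LL|-\frac CM\Big).
$$
We fix $M$ large and conclude by (\ref{param}).\fin

\pf{Lemma \ref{local}} For $t\ge a^2\ge4$, Taylor's formula and the heat equation give
$$
\big|E\{g_t(z+X_k)|\F_{k-1}\}-g_{t+1}(z)\big|\le Ca\,t^{-3/2}g_{2t}(z).
$$
Let $M_1\ge1$ and $N_0\ge1$. Let $\Theta$ be the supremum of $\sqrt{N+s}\,Eg_s(S_N-y)$ over $0\le N\le N_0$, $s\ge(M_1a)^2$ and $y\in\R$. It is finite. For such $N$ and $s$, apply the last bound with $t=s+N-k$ and $z=S_{k-1}-y$, and sum over $1\le k\le N$. Since $k-1+2t\ge N+s$,
$$
|Eg_s(S_N-y)-g_{N+s}(y)|\le\frac{Ca\,\Theta}{\sqrt{s(N+s)}}\le\frac{\Theta}{10\sqrt{N+s}},
$$
provided that $M_1$ is a large absolute constant. Hence $\Theta\le1/2+\Theta/10$, so $\Theta\le1$. This gives (\ref{locup}) for any $M_0\ge M_1$.

If in addition $s\le N$ and $|y|\le\sqrt N$, the same estimate gives $Eg_s(S_N-y)\ge1/(11\sqrt N)$. Take $M_0=10M_1$ and $s=\ell^2/100$. For all real $u$,
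$$
g_s(u)\le\frac{10}\ell\ind{|u|\le\ell/2}+\sqrt2\,e^{-25/4}g_{2s}(u),
$$
and $\sqrt2\,e^{-25/4}<1/22$. Taking expectations at $u=S_N-y$ and using $\Theta\le1$, we obtain (\ref{loclow}) with $c=1/220$.\fin

\pf{Theorem \ref{approx}} Repeat the proof of Theorem \ref{main}(i) with $R_k=(Y_k-S_k)/\sqrt n$. The additional term $2^j|R_n-R_{\tau_j}|$ vanishes if $m_j=0$. Otherwise, by stationarity, its $L^{q'}$ norm is at most $2^j\sqrt{m_j/n}\,\delta'_{m_j}\le\delta'_{m_j}$. As in (\ref{sumb}), these terms contribute at most $C\beta_n(q',\delta')$.\fin

\pf{Corollary \ref{power}} By (\ref{doubling}), $\beta_n(q,\delta)$ is comparable to the sum of $b(m)$ over the powers of $4$ up to $n$. Put $m_*=n^{1/(1+2q\theta)}$. Then
$$
b(m)=\sqrt{m/n}\ \text{ for }m\le m_*,\qquad
b(m)=n^{-\theta}(m/n)^{(1-1/q-2\theta)/2}\ \text{ for }m\ge m_* .
$$
If $2\theta<1-1/q$, the sum is comparable to $b(n)=n^{-\theta}$. If $2\theta=1-1/q$, it is comparable to $n^{-\theta}(1+\log(n/m_*))$. If $2\theta>1-1/q$, it is comparable to $\sqrt{m_*/n}=n^{-q\theta/(1+2q\theta)}$. The result now follows from Theorem \ref{main}.\fin

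\pf{Corollary \ref{classical}} We may assume $v_n=1$. For $j\ge1$, let $\tau_j$ be the largest $k\le n$ with $\sum_{i\le k}\sigma_i^2\le1-4^{-j}$. It is a stopping time, because $\sigma_k^2$ is $\F_{k-1}$-measurable. Considering the cases $\tau_j<n$ and $\tau_j=n$, we see that
$$
|U_j-1|\le4^j\big(|V_n^2-1|+\max_k\sigma_k^2\big).
$$
For any $D\ge0$, (\ref{Q1}) and (\ref{geo}) give
$$
\sum_j[1\wedge4^jD]_{2^{-j}}\le C\|D\|_q^{q/(2q+1)} .
$$
With $D=|V_n^2-1|$, this is the variance term in both bounds.

Put $\Lambda=\sum_kE|X_k|^p$. Since $\|\max_k\sigma_k^2\|_{p/2}\le\Lambda^{2/p}$, the maximum contributes at most $C\Lambda^{1/(p+1)}$. Lemma \ref{jumps}, where $e_j\le(2^j\Lambda^{1/(p+1)})^{s(p+1)}$, and (\ref{geo}) add at most $C_p\Lambda^{1/(p+1)}$. This gives (\ref{HB}).

Under the conditional assumption, Jensen's inequality gives $\sigma_k\le\gamma$, so the maximum contributes at most $C\gamma$. Lemma \ref{jumps}, with $e_j=2^j\gamma$, and (\ref{geo}) add at most $C\gamma\log(2+1/\gamma)$.\fin

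\end{document}
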